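\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\smod}{\underline{\mathrm{mod}}\text{-}}
\newcommand{\slrp}{\underline{\mathrm{lrp}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\C}{\mathcal{C}}

\title[Periodic twists on stable categories]{Periodic twists on stable module categories of symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

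\begin{document}

\begin{abstract}
Let $A$ be a basic symmetric algebra which is projective over a self-injective subalgebra $R$, and let $T=A/(\rad R)A$. For indecomposable Nakayama algebras $R$, we prove that twisted periodicity of the stable endomorphism algebra of $T$ is enough to produce a stable auto-equivalence of Morita type, and we prove a converse. This removes the auxiliary subalgebra and the commutativity conditions from the constructions of Dugas and of Li and Liu. As a consequence, every module $T\cong\Omega T$ with twisted periodic stable endomorphism algebra gives a stable auto-equivalence. A counterexample shows that the theorem does not extend to arbitrary $R$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Dugas}, Dugas considered an elementary local symmetric algebra $A$ which is free over a subalgebra $R=k[x]\cong k[X]/(X^m)$, together with the module $T=A/xA$. He obtained a stable auto-equivalence of Morita type from one cone when $\sEnd_A(T)\cong k[\psi]/(\psi^2)$. He obtained one from two cones when $\sEnd_A(T)\cong k[\psi]/(\psi^{n+1})$ and $\psi$ is induced by an element centralizing $R$.

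Li and Liu \cite[Theorems 3.5 and 4.1]{LL} extended this to non-local algebras and to $q$ cones. They need a second subalgebra $B$ of $A$, which accounts for the stable endomorphisms of $T=A/(\rad R)A$ and has a periodic free bimodule resolution of period $q$. In addition, either $B$ commutes with $R$, or the resolution is assumed to lift to a complex with terms $(A\otimes_RA)^{m_i}$. To our knowledge, these are the most general results of this kind for stable categories.

On the derived category much less is needed. Grant \cite{Grant} attaches a derived auto-equivalence to every projective module over a symmetric algebra whose endomorphism algebra is twisted periodic; see \cite{AL,Dabson} for related constructions. The stable counterpart of his theorem would be the following statement.

\medskip
\noindent$(*)$ \emph{Let $A$ be a basic symmetric algebra which is projective over a self-injective subalgebra $R$, and let $T=A/(\rad R)A$. If $E=\sEnd_A(T)$ is twisted $q$-periodic, then $A$ has a twist of degree $q$ along $R$.}
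\medskip

Here a twist of degree $q$ is a stable auto-equivalence of Morita type which preserves $\add T$, acts as $\Omega^q$ on $T^\perp$, and acts as a $q$-th relative syzygy on modules that are semisimple over $R$ (Definition \ref{twist}). The functors of Li and Liu are of this kind. We work over an algebraically closed field and obtain four results.

Firstly, $(*)$ is true when $R$ is an indecomposable Nakayama algebra, with no further hypothesis (Theorem \ref{main}). Conversely, if no simple $E$-module is projective, a twist of degree $q$ can exist only when $E$ is twisted $q$-periodic. So the theorem finds all possible degrees.

Secondly, for periodic modules no subalgebra is needed at all. If $T$ is any module over any symmetric algebra with $\Omega T\cong T$ and $\sEnd_A(T)$ twisted periodic, then $T$ defines a stable auto-equivalence of Morita type (Corollary \ref{periodic}).

Thirdly, $(*)$ is true for arbitrary $R$ when $A$, as an $R$-bimodule, is a direct sum of blocks of $R$ and a projective bimodule (Theorem \ref{central}). This condition follows from Assumption 1 of \cite{LL}.

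Finally, $(*)$ is false in general. In characteristic zero we give an example with $R=k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$ and $E$ periodic of period $4$, for which there is no twist of any positive degree (Theorem \ref{counter}). We do not know whether a twist of some degree always exists in positive characteristic.

The multiple cone construction comes from \cite{Dugas,LL}, and goes back to Alperin's relative syzygies \cite{Alperin}. The main new ingredient is a larger supply of bimodules from which to form the cones. The bimodule $A\otimes_RA$ is defined by the relation $xg=gx$ on its generator $g$. We allow relations in which the right hand side is twisted by an automorphism, and show that this is enough to lift the minimal bimodule resolution of $E$.

Section 2 contains a criterion for a bimodule to induce a stable equivalence. Section 3 sets up the general construction, and Section 4 treats Nakayama subalgebras. The counterexample is in Section 5, and Section 6 gives some examples.

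\section{Preliminary}

Algebras and modules are finite dimensional over a field $k$, which is algebraically closed except in Proposition \ref{criterion}. Modules are right modules, subalgebras contain the identity, and $D=\Hom_k(-,k)$. We write $\slrp(A)$ for the stable category of left-right projective $A$-bimodules. Triangles and additive closures are taken in stable categories.

An algebra $E$ is \emph{twisted $q$-periodic}, where $q\geq1$, if $\Omega^q_{E^e}(E)$ is an invertible bimodule. Such an algebra is self-injective. A basic algebra $E$ is twisted $q$-periodic if and only if $\Omega_E^q$ permutes its simple modules. For these facts see \cite[Theorem 1.4]{GSS} and \cite[Section 2]{Hanihara}. The next lemma is due to Linckelmann \cite{Linckelmann}.

\begin{Lem}\label{noproj}
Let $\Lambda$ be self-injective and let $X$ be a left-right projective $\Lambda$-bimodule without projective summands. Then $S\otimes_\Lambda X$ has no projective summands, for every simple module $S$.
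\end{Lem}

\begin{proof}
The socle $\soc\Lambda\otimes\soc\Lambda$ of $\Lambda^e$ annihilates $X$. Hence $\soc\Lambda$ annihilates the right module $(\soc\Lambda)X\cong\soc\Lambda\otimes_\Lambda X$, which has $S\otimes_\Lambda X$ as a summand.
\end{proof}

Let $A$ be symmetric and $M\in\slrp(A)$. Then $-\otimes_ADM$ is both left and right adjoint to $-\otimes_AM$ \cite[Lemma 3.2]{Dugas}. If $-\otimes_AM$ is a stable equivalence, then it is of Morita type, since the cones of the unit and counit are projective bimodules by Lemma \ref{noproj}.

Now let $R$ be a self-injective subalgebra of $A$ with $A_R$ projective. Then ${}_RA\cong D(A_R)$ is also projective. Put
$$J=\rad R,\qquad T=A/JA,\qquad E=\sEnd_A(T),\qquad H=\sHom_A(T,-).$$
By adjunction,
\begin{equation}\label{H}
H(Y)\cong\sHom_R(R/J,Y)\cong\soc(Y_R)/Y\soc R,
\end{equation}
where $y$ corresponds to the map $\overline1\mapsto y$. Thus $H(Y)$ is the socle of the projective-free part of $Y_R$. The category $T^\perp=\{Y\mid H(Y)=0\}$ consists of the modules that are projective over $R$, so it is closed under shifts. By Serre duality it is also the left orthogonal of each $T[j]$.

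The following criterion uses the spanning class $\{T\}\cup T^\perp$, as do the proofs in \cite{Dugas,LL}, following \cite{Bridgeland}. Its advantage is that nothing has to be checked on $\sHom_A(T,T[1])$.

\begin{Prop}\label{criterion}
Let $k$ be any field and let $M\in\slrp(A)$. If $\rho=-\otimes_AM$ restricts to auto-equivalences of $T^\perp$ and of $\add T$, then $\rho$ is an auto-equivalence of $\smod A$.
\end{Prop}

\begin{proof}
Let $\sigma=-\otimes_ADM$. Let $T_0$ be the multiplicity-free additive generator of $\add T$, so that $\rho T_0\cong T_0$. Let $\beta:T_0\to\sigma\rho T_0\cong\sigma T_0$ be the unit and let $Z$ be its cone.

By adjunction, $H(\sigma^n\beta)$ is the map $\sHom(\rho^nT,T_0)\to\sHom(\rho^{n+1}T,\rho T_0)$ given by $\rho$, so it is bijective. Let $V_n$ be the projective-free part of $(\sigma^nT_0)_R$. By \eqref{H}, the map $V_n\to V_{n+1}$ induced by $\sigma^n\beta$ is bijective on socles, hence injective. All $V_n$ have the same socle, so their dimensions are bounded. Therefore some $V_n\to V_{n+1}$ is bijective. Then $\sigma^nZ\in T^\perp$, and so $Z\in T^\perp$, because $\add\rho^nT=\add T$. Now $\sHom(Z,T_0[1])=0$ and $\sHom(\sigma\rho T_0,Z)=\sHom(\rho T_0,\rho Z)=0$. This forces $Z=0$.

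For $N\in T^\perp$ we have $\sigma\rho N\in T^\perp$. The unit $N\to\sigma\rho N$ is invertible, since $\rho$ is fully faithful on $T^\perp$. Consequently $\rho$ is bijective on $\sHom(Y,U)$ for all $Y$, whenever $U\in T^\perp$ or $U=T[j]$. The cone of the counit $\sigma\rho Y\to Y$ is then left orthogonal to $T$ and to $T^\perp$, so it is zero. Thus $\rho$ is fully faithful.

Finally, the cone $Z'$ of the counit $\rho\sigma Y\to Y$ satisfies $\sigma Z'=0$. Hence $\sHom(\rho T,Z')=0$, so $Z'\cong\rho N$ with $N\in T^\perp$, and $N\cong\sigma Z'=0$. Thus $\rho$ is dense.
\end{proof}

\section{A construction of twists}

From now on we keep the notation $J,T,E,H$ and make the following

\medskip
\noindent{\bf Assumption 1:} $A$ is a symmetric algebra, $R$ is a basic self-injective subalgebra without simple blocks, and $A_R$ is projective.
\medskip

Let $\C$ be the class of $A$-modules whose restriction to $R$ is the direct sum of a semisimple and a projective module. It contains $T^\perp$.

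\begin{Def}\label{twist}
A \emph{twist of degree $q\geq1$} along $R$ is a stable auto-equivalence of Morita type $\rho=-\otimes_AM$ with the following properties.
\begin{itemize}
\item[(T1)] There is a morphism $w:\Omega^q_{A^e}(A)\to M$ such that $Y\otimes_Aw$ is a stable isomorphism for all $Y\in T^\perp$.
\item[(T2)] $\add\rho(T)=\add T$.
\item[(T3)] For each $Y\in\C$ there are triangles $Y_{i+1}\to T_i\to Y_i\to$ for $0\leq i<q$, which split on restriction to $R$, with $T_i\in\add T$, $Y_0=Y$ and $Y_q\cong\rho(Y)$.
\end{itemize}
\end{Def}

\begin{Prop}\label{necessary}
Suppose that $A$ is basic and that no simple $E$-module is projective. If there is a twist of degree $q$, then $E$ is twisted $q$-periodic.
\end{Prop}

\begin{proof}
A simple $A$-module $S$ is one-dimensional, so $S\in\C$ and $\dim H(S)=1$. Every simple $E$-module has the form $H(S)$, since a surjection from an indecomposable non-projective summand of $T$ onto a simple module is stably nonzero. In particular $E$ is basic.

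By (T2) there is an auto-equivalence $\Phi$ of $\mathrm{mod}$-$E$ with $H\rho\cong\Phi H$. By (T3) there is an exact sequence
$$0\to\Phi H(S)\to H(T_{q-1})\to\cdots\to H(T_0)\to H(S)\to0$$
with each $H(T_i)$ projective. As $\Phi H(S)$ is simple and not projective, it is isomorphic to $\Omega^q_EH(S)$. So $\Omega_E^q$ permutes the simple modules.
\end{proof}

Our construction requires $T\in\C$. The next lemma, which extends \cite[Lemma 4.1]{Dugas}, shows that this is automatic in the situation of $(*)$.

\begin{Lem}\label{automatic}
If $A$ is basic and $E$ is self-injective, then $T\in\C$.
\end{Lem}

\begin{proof}
The module $T$ is isomorphic to the right ideal $I=(\soc R)A$. A symmetrizing form $t$ of $A$ satisfies $t(IJ)=t(JI)=0$, and it does not vanish on any nonzero right ideal. So no nonzero submodule of $T$ lies in $TJ$.

Write $T$ as the direct sum of a projective module and indecomposable non-projective modules $T_i$, and choose simple submodules $S_i\subseteq T_i$. Then $S_iJ=0$ and $S_i\cap T_iJ=0$. By \eqref{H}, $H(S_i)$ embeds in the indecomposable injective $E$-module $H(T_i)$. Hence $\bigoplus H(S_i)$ is the right socle of $E$, which equals its left socle.

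The classes in $E=H(T)$ represented by elements of $TJ$ form a left ideal. It meets $\bigoplus H(S_i)$ trivially, so it is zero. Thus the projective-free part $U$ of $T_R$ satisfies $\soc U\cap UJ=0$, and $UJ=0$.
\end{proof}

For the rest of this section assume that $T\in\C$. For $M\in\slrp(A)$, put $\overline M=H(T\otimes_AM)$. This is an $E$-bimodule, and $\overline A=E$. There are natural maps
$$\kappa_{Y,M}:H(Y)\otimes_E\overline M\to H(Y\otimes_AM),\qquad \psi\otimes\phi\mapsto(\psi\otimes1)\phi,$$
which are bijective for $Y\in\add T$.

\begin{Def}
A bimodule $P\in\slrp(A)$ is a \emph{cell} if $\overline P$ is a projective $E$-bimodule and if, for every $Y\in\C$, we have $Y\otimes_AP\in\add T$ and $\kappa_{Y,P}$ is bijective. A \emph{tower} of length $q$ is a sequence of triangles
$$M_{i+1}\to P_i\xrightarrow{f_i}M_i\to\qquad(0\leq i<q)$$
in $\slrp(A)$, where $M_0=A$, each $P_i$ is a cell and each $\overline{f_i}$ is surjective.
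\end{Def}

The bimodule $A\otimes_RA$ is a cell. Indeed, for $Y\in\C$ we have $Y\otimes_RA\in\add T$ and $H(Y\otimes_RA)\cong H(Y)\otimes_{R/J}E$, naturally in $Y$. Taking $Y=T$ gives $\overline{A\otimes_RA}\cong E\otimes_{R/J}E$, which is a projective bimodule. Direct sums and summands of cells are cells.

\begin{Prop}\label{tower}
In a tower of length $q$, each $T\otimes_AM_i$ lies in $\add T$ and the sequences $0\to\overline{M_{i+1}}\to\overline{P_i}\to\overline{M_i}\to0$ are exact. The functor $\rho=-\otimes_AM_q$ is a stable auto-equivalence if and only if $\overline{M_q}$ is an invertible $E$-bimodule. In that case it is a twist of degree $q$.
\end{Prop}

\begin{proof}
We show by induction that $T\otimes M_i\in\add T$, that $\overline{M_i}$ is projective as a left module, and that for all $Y\in\C$ we have $Y\otimes M_i\in\C$ with $\kappa_{Y,M_i}$ bijective. This is clear for $i=0$.

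Assume it for $i$, and let $Y\in\C$. Then $H(Y\otimes f_i)\cong H(Y)\otimes_E\overline{f_i}$ is surjective. The source and target of $Y\otimes f_i$ lie in $\C$, so by \eqref{H} it is a split epimorphism in $\smod R$. Therefore $Y\otimes M_{i+1}\in\C$, and
$$0\to H(Y\otimes M_{i+1})\to H(Y\otimes P_i)\to H(Y\otimes M_i)\to0$$
is exact. For $Y=T$ this is the required sequence, and it splits as a sequence of left $E$-modules. So $\overline{M_{i+1}}$ is left projective, and the five lemma shows that $\kappa_{Y,M_{i+1}}$ is bijective. Moreover $T\otimes f_i$ is a split epimorphism, because $H$ identifies $\add T$ with the projective $E$-modules. This completes the induction and also proves (T3).

Let $w:\Omega^q_{A^e}(A)\to M_q$ be the composite of the connecting morphisms. For $Y\in T^\perp$, the module $Y\otimes P_i$ lies in $\add T$ and is killed by $H$, so it is stably zero. This proves (T1). In particular $\rho\cong\Omega^q$ on $T^\perp$.

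On $\add T$, the functor $\rho$ corresponds to $-\otimes_E\overline{M_q}$. If $\overline{M_q}$ is invertible, then (T2) holds and Proposition \ref{criterion} applies. Conversely, if $\rho$ is an equivalence, it permutes the finitely many indecomposable objects of $\add T$. So it is an auto-equivalence of $\add T$, and $\overline{M_q}$ is invertible.
\end{proof}

Thus, to prove $(*)$ for a given pair $(A,R)$, it suffices to lift projective covers of the bimodules $\overline{M_i}$ to cells. We first do this in an easy case.

\begin{Thm}\label{central}
Suppose that $A$, as an $R$-bimodule, is a direct sum of blocks of $R$ and a projective bimodule. If $E$ is twisted $q$-periodic, then there is a twist of degree $q$ along $R$.
\end{Thm}

\begin{proof}
Clearly $T\in\C$. Call $M\in\slrp(A)$ \emph{central} if its restriction to $R^e$ lies in $\add R$. For such $M$, let $M^\flat\subseteq\overline M$ be the image of
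$$\{y\in M\mid ry=yr\text{ for all }r\in R\}=\Hom_{A^e}(A\otimes_RA,M).$$
Let $Z\subseteq R/J$ be spanned by the block idempotents of $R$. Since the center of each block is local, $\overline M=R/J\otimes_ZM^\flat$.

In particular $B=A^\flat$ is a subalgebra of $E$ with $E=R/J\otimes_ZB$, and $M^\flat$ is a module over $\Gamma=B^{op}\otimes_ZB$. The bimodule $A\otimes_RA$ is central, and $(A\otimes_RA)^\flat$ is free over $\Gamma$ on $1\otimes1$. Hence $\Hom_{A^e}(P,M)\to\Hom_\Gamma(P^\flat,M^\flat)$ is surjective for $P\in\add(A\otimes_RA)$. By lifting idempotents, we find $f:P\to M$ with $P\in\add(A\otimes_RA)$ such that $f^\flat$ is a projective cover.

As $R/J$ is a product of copies of $k$, the map $\overline f$ is a projective cover of $E$-bimodules. Also $f$ is a split epimorphism in $\smod R^e$, since it is given by matrices over the local centers of the blocks that are surjective modulo their radicals. So the cocone of $f$ is again central. Starting from $M_0=A$, we get a tower with $\overline{M_q}\cong\Omega^q_{E^e}(E)$, and Proposition \ref{tower} applies.
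\end{proof}

\begin{Rem}
Step 1.1 in the proof of \cite[Theorem 3.5]{LL} shows that, for $R$ as above, the triangles constructed there form a tower whose cells are sums of copies of $A\otimes_RA$. The same holds for \cite[Theorem 4.1]{LL}. Under Assumption 1 of \cite{LL}, the multiplication $B\otimes_kR\to A$ is a map of $R$-bimodules whose cone is projective, by Lemma \ref{noproj}. So $A$ has the form required in Theorem \ref{central}. That theorem does not need $B$ to lift to a subalgebra of $A$, and it does not need the resolution to be free or untwisted.
\end{Rem}

\section{Twists along Nakayama subalgebras}

In addition to Assumption 1, in this section we make the following

\medskip
\noindent{\bf Assumption 2:} $R$ is a Nakayama algebra whose indecomposable projective modules all have the same length $m\geq2$.
\medskip

This holds for every indecomposable Nakayama algebra satisfying Assumption 1. The quiver of $R$ is a union of oriented cycles. Let $x$ be the sum of its arrows. Then $J=xR=Rx$ and $x^m=0$. If $Y$ is a projective $R$-module, then multiplication by $x$ gives bijections $Yx^i/Yx^{i+1}\to Yx^{i+1}/Yx^{i+2}$ for $0\leq i\leq m-2$. The same holds on the left.

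For an $R$-bimodule $M$, put $F^dM=\sum_{i+j=d}x^iMx^j$. Let $N(M)$ be the largest sub-bimodule $N$ with $xN=Nx$. Then $C=N(A)$ is a subalgebra of $A$ containing $R$, and $xC=Cx$ is a nilpotent ideal of $C$. If $M$ is an $A$-bimodule, then $N(M)$ and all $x^iMx^j$ are $C$-sub-bimodules.

Each $n\in N(M)$ defines a map $T\to M/xM=T\otimes_AM$, $\overline1\mapsto\overline n$. This gives an algebra homomorphism $C\to E$ and a $C$-bimodule homomorphism $N(M)\to\overline M$.

\begin{Lem}\label{normal}
Let $M\in\slrp(A)$ with $T\otimes_AM\in\C$. Write $M=X\oplus\Pi$ as an $R$-bimodule, where $\Pi$ is projective and $X$ has no projective summands. Then $xX=Xx$ and $N(M)=X\oplus F^{m-1}\Pi$. The map $N(M)\to\overline M$ is the projection onto $X/xX$.
\end{Lem}

\begin{proof}
By Lemma \ref{noproj}, $X/xX$ is the projective-free part of $M/xM$. So it is semisimple, and $Xx\subseteq xX$. Equality holds because both sides have codimension $(\dim X)/m$ in $X$.

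We have $xF^{m-1}\Pi=F^m\Pi=(F^{m-1}\Pi)x$, so $F^{m-1}\Pi\subseteq N(\Pi)$. For the converse, use the bigrading of $\Pi$ by left and right powers of $x$. Suppose that $N(\Pi)$ lies in $F^d\Pi$ and has nonzero image $N_d$ in $F^d\Pi/F^{d+1}\Pi$, with $d\leq m-2$. Let $i$ be the largest left degree occurring in $N_d$. Then the left degree $i+1$ occurs in $xN_d$ but not in $N_dx$, a contradiction. The last assertion follows from \eqref{H}.
\end{proof}

In particular, $C\to E$ is surjective if $T\in\C$.

\begin{Prop}\label{cover}
Suppose that $T\in\C$, and let $M\in\slrp(A)$ with $T\otimes_AM\in\C$. Then there are a cell $P$ and a morphism $f:P\to M$ such that $\overline f$ is a projective cover of $E$-bimodules.
\end{Prop}

\begin{proof}
Put $N=N(M)$. Choose a projective cover of $\overline M$ as a $C$-bimodule,
$$Q=\bigoplus_sC\epsilon_s\otimes_k\epsilon'_sC\longrightarrow\overline M,$$
where $\epsilon_s,\epsilon_s'$ are primitive idempotents of $C$. Lift it to $\pi:Q\to N$, and write $g_s=\epsilon_s\otimes\epsilon_s'$. We will obtain $P$ by imposing on $A\otimes_CQ\otimes_CA$ one relation for each $s$.

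\medskip
{\it Step 1: The relations.}

Put $K=xN/F^mM$. By Lemma \ref{normal}, $K\cong xX$ as an $R$-bimodule. Therefore both $n\mapsto xn$ and $n\mapsto nx$ induce bijections $\overline M\to K/xK$.

The rule $\theta(c)x=xc$ defines an algebra isomorphism
$$\theta:C/\{c\mid xc=0\}\longrightarrow C/\{c\mid cx=0\}.$$
The elements $x\epsilon_s$ and $\epsilon_s'x$ are nonzero, by the bijections above. Lifting idempotents, we find primitive idempotents $\delta_s,\delta_s'\in C$ with $\delta_sx=x\epsilon_s$ and $\epsilon_s'x=x\delta_s'$. Define
\begin{align*}
\lambda&:Q'=\textstyle\bigoplus_sC\delta_s\otimes\epsilon_s'C\to Q,&&\delta_s\otimes\epsilon_s'\mapsto xg_s,\\
\mu_0&:Q''=\textstyle\bigoplus_sC\epsilon_s\otimes\delta_s'C\to Q,&&\epsilon_s\otimes\delta_s'\mapsto g_sx.
\end{align*}

The bijection $n\mapsto xn$ is $\theta$-semilinear on the left and linear on the right. So the elements $x\pi(g_s)$ generate $K/xK$, and the tops of $K/xK$ and $\overline M$ have the same length. Hence $\pi\lambda$ induces a projective cover of $K/xK$. As $xK\subseteq\rad K$, it induces a projective cover of $K$. By symmetry, so does $\pi\mu_0$.

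By uniqueness of projective covers, there is an isomorphism $u:Q'\to Q''$ with $\pi\lambda\equiv\pi\mu_0u$ modulo $F^mM$. Put
$$\mu=\mu_0u,\qquad \xi=\lambda-\mu:Q'\to Q.$$

\medskip
{\it Step 2: We may assume that $\pi\xi=0$.}

In this step $\Hom$ denotes $C$-bimodule homomorphisms. For every $C$-bimodule $Z$, the definitions give
$$\lambda^*\Hom(Q,Z)=\Hom(Q',xZ),\qquad \mu^*\Hom(Q,Z)=\Hom(Q',Zx).$$
We claim that $\Hom(Q',x^iMx^{m-i})\subseteq\xi^*\Hom(Q,F^{m-1}M)$ for $0\leq i\leq m$. For $i=0$ the left side is zero. For $i>0$, each of its elements has the form $\psi\lambda=\psi\xi+\psi\mu$ with $\psi:Q\to x^{i-1}Mx^{m-i}$. The map $\psi\mu$ takes values in $x^{i-1}Mx^{m-i+1}$, so the claim follows by induction.

Since $Q'$ is projective and $\pi\xi$ takes values in $F^mM$, the claim gives $\pi\xi=\psi\xi$ for some $\psi:Q\to F^{m-1}M$. By Lemma \ref{normal}, $F^{m-1}M$ lies in the kernel of $N\to\overline M$. So we may replace $\pi$ by $\pi-\psi$.

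Now define
$$P=A\otimes_C(\operatorname{coker}\xi)\otimes_CA,$$
and let $f:P\to M$ be induced by $\pi$.

\medskip
{\it Step 3: Generators of $Y\otimes_AP$.}

For a right $C$-module $U$ and a left $C$-module $V$, write
$$Q(U,V)=U\otimes_CQ\otimes_CV=\textstyle\bigoplus_sU\epsilon_s\otimes_k\epsilon_s'V,$$
and define $Q'(U,V)$ likewise. Both functors are exact in each variable, and
\begin{equation}\label{images}
\lambda Q'(U,V)=Q(Ux,V),\qquad \mu Q'(U,V)=Q(U,xV).
\end{equation}
For an $A$-module $Y$, the module $Y\otimes_AP$ is the cokernel of $\xi:Q'(Y,A)\to Q(Y,A)$.

Choose vector space complements $G_s$ of $Yx\epsilon_s$ in $Y\epsilon_s$, and put $G=\bigoplus_sG_s\otimes\epsilon_s'A$. This is a projective submodule of $Q(Y,A)$. By \eqref{images},
$$Q(Y,x^jA)\subseteq G+\lambda Q'(Y,x^jA)\subseteq G+\operatorname{im}\xi+Q(Y,x^{j+1}A)$$
for all $j\geq0$. Hence $G\to Y\otimes_AP$ is surjective.

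Now let $Y\in\C$, and let $Y'=\soc(Y_R)$. This is a $C$-submodule of $Y$. Put
$$U_0=Y/(Yx+Y'),\qquad U_i=Yx^i/Yx^{i+1}\ \ (i\geq1),\qquad V_j=x^jA/x^{j+1}A.$$
Note that $V_0=T$ and $(Yx+Y')/Yx\cong H(Y)$. Multiplication by $x$ gives bijections $U_i\to U_{i+1}$ and $V_j\to V_{j+1}$ for $i,j\leq m-2$. So $\lambda$ and $\mu$ induce bijections
\begin{equation}\label{shift}
Q'(U_i,V_j)\xrightarrow{\sim}Q(U_{i+1},V_j),\qquad Q'(U_i,V_j)\xrightarrow{\sim}Q(U_i,V_{j+1}),
\end{equation}
for $i\leq m-2$ and for $j\leq m-2$ respectively.

\medskip
{\it Step 4: $P$ is left-right projective.}

Take $Y=A$, so that $U_0=A/Ax$. The map $\xi$ sends $\sum_{i+j=m-1}Q'(Ax^i,x^jA)$ into $\sum_{i+j=m}Q(Ax^i,x^jA)$. Passing to the quotients by these subspaces and using \eqref{shift}, we get
\begin{align*}
\dim P&\geq\sum_{i+j\leq m-1}\dim Q(U_i,V_j)-\sum_{i+j\leq m-2}\dim Q'(U_i,V_j)\\
&=\sum_{j=0}^{m-1}\dim Q(U_0,V_j)=\dim G.
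\end{align*}
Thus $G\to P$ is an isomorphism, and $P_A$ is projective.

Exchange left and right, and exchange $\lambda$ and $\mu$. The same argument shows that $P\cong\bigoplus_sA\epsilon_s\otimes_k\epsilon_s'T$ as a left $A$-module, where $A$ acts on the first factors. So ${}_AP$ is projective, and for every $A$-module $Y$,
\begin{equation}\label{dimension}
\dim Y\otimes_AP=\dim Q(Y,T).
\end{equation}

\medskip
{\it Step 5: $P$ is a cell and $\overline f$ is a projective cover.}

Let $Y\in\C$. Choose $G_s=G_s^0\oplus G_s^1$, where $G_s^0\subseteq Y'\epsilon_s$ maps isomorphically onto $H(Y)\epsilon_s$ and $G_s^1$ maps isomorphically onto $U_0\epsilon_s$. Since $Y'x=0$, \eqref{images} gives $Q(Y',xA)=\xi Q'(Y',A)$. So the surjection of Step 3 induces a surjection
\begin{equation}\label{decomposition}
\bigoplus_s\,(G_s^0\otimes\epsilon_s'T)\oplus(G_s^1\otimes\epsilon_s'A)\longrightarrow Y\otimes_AP.
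\end{equation}
By \eqref{shift}, $\dim Q(U_i,V_0)=\dim Q(U_0,V_i)$ for $i\leq m-1$. Hence \eqref{dimension} gives
$$\dim Y\otimes_AP=\dim Q(H(Y),T)+\dim Q(U_0,A).$$
Therefore \eqref{decomposition} is an isomorphism. Each $\epsilon_s'T$ is a summand of $T$, so $Y\otimes_AP\in\add T$.

The images of $xQ=\lambda Q'$ and $Qx=\mu Q'$ in $P$ coincide, so $Q$ maps into $N(P)$. This gives an $E$-bimodule map $\iota:Q(E,E)\to\overline P$. The composite
$$Q(H(Y),E)=H(Y)\otimes_EQ(E,E)\xrightarrow{1\otimes\iota}H(Y)\otimes_E\overline P\xrightarrow{\kappa_{Y,P}}H(Y\otimes_AP)$$
sends $y\otimes g_s\otimes c$ to the class of $y\otimes g_sc$. It is bijective, by \eqref{decomposition} and the equality $H(\epsilon_s'T)=\epsilon_s'E$.

Taking $Y=T$ shows that $\iota$ is bijective. Hence $\overline P$ is a projective bimodule and every $\kappa_{Y,P}$ is bijective. Finally, $\overline f\iota$ is induced by the projective cover $Q\to\overline M$, so it is a projective cover of $E$-bimodules.
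\end{proof}

\begin{Thm}\label{main}
Let $(A,R)$ satisfy Assumptions 1 and 2, and let $q\geq1$.
\begin{enumerate}
\item Suppose that $A$ is basic or that $T\in\C$. If $E$ is twisted $q$-periodic, then there is a twist of degree $q$ along $R$.
\item Suppose that $A$ is basic and that no simple $E$-module is projective. Then a twist of degree $q$ along $R$ exists if and only if $E$ is twisted $q$-periodic.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) By Lemma \ref{automatic}, $T\in\C$ in both cases. Starting from $M_0=A$, apply Proposition \ref{cover} to $M_i$ and let $M_{i+1}$ be the cocone. By Proposition \ref{tower}, $T\otimes_AM_{i+1}\in\add T\subseteq\C$, so the process continues. It gives a tower with $\overline{M_q}\cong\Omega^q_{E^e}(E)$. This bimodule is invertible, so $-\otimes_AM_q$ is a twist.

(2) Combine (1) with Proposition \ref{necessary}.
\end{proof}

\begin{Cor}\label{periodic}
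Let $A$ be any symmetric algebra, and let $T$ be an $A$-module such that $\Omega T\cong T$ and $\sEnd_A(T)$ is twisted $q$-periodic. Then $A$ has a stable auto-equivalence of Morita type $\rho$ with $\add\rho(T)=\add T$ and $\rho\cong\Omega^q$ on $T^\perp$. For every module $Y$, the module $\rho(Y)$ is obtained from $Y$ by taking $q$ successive cocones of right $\add T$-approximations.
\end{Cor}

\begin{proof}
Take an exact sequence $0\to T\to P\to T\to0$ with $P$ projective. Let $R=k[x]/(x^2)$ act on $P$ through the composite $P\to T\to P$. Then $P$ is free as a left $R$-module. The module $U=P\oplus(R\otimes_kA)$ is a progenerator, so $A'=\End_A(U)$ is a symmetric algebra Morita equivalent to $A$.

The algebra $A'$ contains $R$. It is projective over $R$, since ${}_RA'$ is a summand of a sum of copies of ${}_RU$. The module $A'/xA'$ corresponds to $U/xU\cong T\oplus A$. Every $R$-module is the direct sum of a semisimple and a projective module, so $\C$ contains all $A'$-modules. Now apply Theorem \ref{main}(1).
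\end{proof}

\section{A counterexample for general subalgebras}

Let $\Lambda$ be given by the quiver with vertex set $\mathbb Z/3\mathbb Z$ and two arrows $\alpha,\beta:i\to i+1$ for each $i$, subject to the relations
$$\alpha^2=\beta\alpha\beta\alpha\beta,\qquad \beta^2=\alpha\beta\alpha\beta\alpha,\qquad \alpha^2\beta=\beta^2\alpha=0$$
at every vertex. Paths are composed from left to right. This is a weighted surface algebra of the once-punctured torus, of dimension $36$. By \cite[Theorems 1.1 and 1.2]{ES}, it is symmetric and periodic of period $4$, and its simple modules $S_i$ have period $4$. Reading off the projective presentation and the injective copresentation of $S_i$ from the quiver, we get the minimal resolution
\begin{equation}\label{resolution}
0\to S_i\to e_i\Lambda\to(e_{i+2}\Lambda)^2\to(e_{i+1}\Lambda)^2\to e_i\Lambda\to S_i\to0.
\end{equation}

Let $a$ be the arrow $\alpha:1\to2$, and let $b$ be the path $\beta\alpha\beta\alpha\beta$ from $2$ to $1$. Then $s_1=ab$ and $s_2=ba$ span the socles of $e_1\Lambda$ and $e_2\Lambda$. Choose a symmetrizing form $t_\Lambda$ with $t_\Lambda(s_1)=t_\Lambda(s_2)=1$. Put
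$$u_1=1+a,\qquad u_2=1+b,\qquad u_3=(u_1u_2)^{-1},\qquad z=1+s_1-s_2.$$
Then $z$ is central and $u_1u_2=zu_2u_1$. So the conjugations by $u_1,u_2,u_3$ commute, and their product is the identity.

Let $R=k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$. Let $A=\Lambda\otimes_kR$, with subalgebras $\Lambda$ and $R$ and with multiplication determined by
$$x_ic=u_icu_i^{-1}x_i\qquad(c\in\Lambda).$$
Let $t_A$ be $t_\Lambda$ applied to the coefficient of $x_1x_2x_3$. This form is nondegenerate. It is symmetric, because the three conjugations preserve $t_\Lambda$ and have trivial product. Thus $A$ is a basic symmetric algebra which is free over $R$. We have $JA=AJ$, so $T\cong\Lambda$ is semisimple over $R$ and $E\cong\Lambda$.

\begin{Thm}\label{counter}
If there is a twist of degree $q$ along $R$, then $4$ divides $q$ and $q=0$ in $k$. In particular, in characteristic zero there is no twist of any degree, although $E$ is periodic.
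\end{Thm}

\begin{proof}
Let $\rho=-\otimes_AM$ be a twist of degree $q$, where $M$ has no projective summands. Let $w$ be as in (T1).

\medskip
{\it Step 1: $4$ divides $q$, and $M$ induces a Morita equivalence.}

By Proposition \ref{necessary}, $\Omega^q_\Lambda$ permutes the simple modules. So $4\mid q$ by \eqref{resolution}.

View $\Lambda$-modules as $A$-modules through $A\to A/JA=\Lambda$. On these modules $H$ is the identity, so projective covers over $\Lambda$ are minimal right $\add T$-approximations. The maps $T_i\to Y_i$ in (T3) are also right $\add T$-approximations. Hence, for $S$ simple, $\rho(S)$ is stably isomorphic to the direct sum of $\Omega^q_\Lambda S\cong S$ and an object of $\add T$.

As $\rho(S)$ is stably indecomposable, Lemma \ref{noproj} gives $S\otimes_AM\cong S$. A stable equivalence of Morita type between indecomposable non-simple self-injective algebras which sends simple modules to simple modules is a Morita equivalence \cite[Theorem 2.1]{Linckelmann}.

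\medskip
{\it Step 2: A perfect complex with two families of endomorphisms.}

The elements $y_i=u_i^{-1}x_i$ centralize $\Lambda$ and commute with each other up to powers of $z$. More precisely, $y_2y_1=zy_1y_2$ and $y_1y_2y_3=x_1x_2x_3$. Therefore
\begin{equation}\label{commutator}
[y_1,y_2]\,y_3=(s_2-s_1)\,x_1x_2x_3.
\end{equation}

Let $W=S_0\otimes_\Lambda A$. It is free over $R$, so $W\in T^\perp$. Its restriction to $\Lambda$ is $S_0^8$. So $W$ has no projective summands, and $\End_A(W)=\sEnd_A(W)$ by adjunction. Left multiplication by $y_i$ on the factor $A$ gives an endomorphism of $W$. These three endomorphisms commute, since $z$ acts as the identity on $S_0$.

Let $\mathbb Q$ be the part in homological degrees $0,\dots,q-1$ of the minimal projective resolution of $S_0$ over $\Lambda$. Then $\mathbb P=\mathbb Q\otimes_\Lambda A$ is the corresponding part of the minimal resolution of $W$. Its homology is $W$ in degrees $0$ and $q-1$, and zero elsewhere. Left multiplication by $y_i$ gives an endomorphism of $\mathbb P$, which we again call $y_i$.

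Push out the minimal bimodule resolution of $A$ along $w$. This gives an exact sequence of left-right projective bimodules
$$0\to M\to Z_{q-1}\to\cdots\to Z_0\to A\to0,$$
with $Z_i$ projective for $i<q-1$. The module $W\otimes_AZ_{q-1}$ is also projective, because $W\otimes w$ is a stable isomorphism. By Step 1, $W\otimes_AM$ has no projective summands. So $W\otimes_AZ_\bullet$ is the direct sum of $\mathbb P$ and a contractible complex.

The algebra $\End_A(W)$ acts on $W\otimes_AZ_\bullet$. We obtain commuting elements $\eta_1,\eta_2,\eta_3$ in the ring $\mathcal E$ of endomorphisms of $\mathbb P$ up to homotopy. The maps $\eta_i$ and $y_i$ agree on $H_0(\mathbb P)$. They therefore agree on $H_{q-1}(\mathbb P)\cong W$ up to a map factoring through a projective module, and such a map is zero.

\medskip
{\it Step 3: A trace computation.}

Let $\mathfrak h\subseteq\mathcal E$ be the ideal of maps that vanish on homology. Then $\mathfrak h^2=0$. Indeed, in the derived category each $h\in\mathfrak h$ factors through the augmentation $\varepsilon:\mathbb P\to W$, and satisfies $\varepsilon h=0$. By Step 2, the elements $\eta_i-y_i$ lie in $\mathfrak h$. Hence so do all commutators among the $y_i$ and $\eta_j$.

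For an endomorphism of a projective $A$-module, let $\operatorname{tr}$ be $t_A$ applied to its Hattori--Stallings trace. Then $L(\psi)=\sum_j(-1)^j\operatorname{tr}(\psi_j)$ is a well-defined linear form on $\mathcal E$ which vanishes on commutators. So the trilinear form
$$\tau(\psi_1,\psi_2,\psi_3)=L([\psi_1,\psi_2]\psi_3)$$
is invariant under cyclic permutations. It vanishes when one argument and the commutator of the other two lie in $\mathfrak h$. Replacing the $y_i$ by the $\eta_i$ one at a time, we get
$$\tau(y_1,y_2,y_3)=\tau(\eta_1,\eta_2,\eta_3)=0.$$

On the other hand, left multiplication by the element \eqref{commutator} has trace $0$, $-1$ and $1$ on $e_0A$, $e_1A$ and $e_2A$ respectively. By \eqref{resolution}, each period of $\mathbb P$ contributes $0+2+2-0=4$ to $L$. Hence $\tau(y_1,y_2,y_3)=q$, and $q=0$ in $k$.
\end{proof}

\section{Examples}

\begin{Ex}
In the setting of \cite[Theorem 6.2]{Dugas}, the algebra $A$ is local, $R=k[x]$ and $E\cong k[\psi]/(\psi^{n+1})$. Theorem \ref{main} gives a twist of degree $2$ without the assumption that $\psi$ is induced by an element centralizing $R$. It applies equally to every other twisted periodic $E$, for instance to local algebras of quaternion type in degree $4$.
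\end{Ex}

\begin{Ex}
For the Brauer graph algebras of \cite[Section 6.2]{LL}, the algebra $E$ is a product of two copies of $k[\psi]/(\psi^2)$. It is twisted $1$-periodic over every field. So there is a twist of degree $1$ in every characteristic. The free resolutions used in \cite{LL} give degree $1$ in characteristic $2$, and degree $2$ otherwise.
\end{Ex}

\begin{Ex}
Let $A$ be any symmetric algebra, and let $U$ be a module with $\Omega^2U\cong U\not\cong\Omega U$ and $\sEnd_A(U)=k$. By Serre duality, $\sHom_A(U,\Omega U)$ and $\sHom_A(\Omega U,U)$ are one-dimensional. So for $T=U\oplus\Omega U$, the algebra $\sEnd_A(T)$ is the self-injective Nakayama algebra with two simple modules and radical square zero. This algebra is twisted $1$-periodic. By Corollary \ref{periodic}, the cocone of a right $\add T$-approximation is realized by a stable auto-equivalence of Morita type.
\end{Ex}

\begin{Ex}
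Let $k$ have characteristic $p$, let $S$ be a subgroup of order $p$ of a finite group $G$, and take $A=kG$ and $R=kS$. Then $T=k[S\backslash G]$ lies in $\C$, and \eqref{H} gives $E\cong k[N_G(S)/S]$. Theorem \ref{main} yields a twist of degree $q$ whenever this group algebra is twisted $q$-periodic. In contrast to \cite[Section 6.1]{LL}, the subgroup $S$ need not have a complement in its normalizer, and no free resolution is required.
\end{Ex}

\end{document}
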